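\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\VV}{\mathfrak{V}}
\newcommand{\bV}{\boldsymbol{\mathfrak{V}}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\trd}{\mathrm{trd}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Rectifiers and zeta-data]{A short proof of the factorization of Jacquet-Langlands rectifiers into zeta-data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an inner form of $\mathrm{GL}_n$ over a non-Archimedean local field. Tam proved that the rectifier in the essentially tame Jacquet-Langlands correspondence for $G$ is a product of explicit $\zeta$-data. We give a short proof of this theorem, with the same $\zeta$-data and no restriction on the field. The characters are written in closed form, and the finite symplectic modules of the two groups are compared one root at a time, by deciding whether a quaternion algebra splits.
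\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Bushnell and Henniart \cite{BH} described the Jacquet-Langlands correspondence for essentially tame supercuspidal representations as the twist of an admissible character by a quadratic character, the rectifier. Starting from their formula for its values, Tam \cite{Tam} factorized the rectifier over the roots of an elliptic torus, with factors forming a set of $\zeta$-data in the sense of Langlands and Shelstad \cite{LS}. In this paper we reach the same factorization from the same formula by a shorter route.

\subsection{Background}

Fix a non-Archimedean local field $F$ and a central division algebra $D$ of dimension $d^2$ over $F$. Put $n=md$, $A=\mathrm{Mat}_m(D)$ and $M=\mathrm{Mat}_n(F)$. An admissible pair $(E/F,\xi)$ consists of a tamely ramified extension of degree $n$ and a suitably regular character of $E^\times$. It determines supercuspidal representations ${}_F\Pi_\xi$ of $M^\times$ and ${}_D\Pi_\xi$ of $A^\times$. By \cite{BH}, there is a tamely ramified character ${}_D\nu_\xi$ of $E^\times$, the \emph{rectifier}, such that
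$$JL({}_F\Pi_\xi)={}_D\Pi_{\xi\cdot{}_D\nu_\xi}.$$
Its values are given by an elementary sign and by invariants, called t-factors, of two finite symplectic modules ${}_A\VV$ and ${}_M\VV$ attached to $\xi$.

\subsection{Main results}

Let $\Phi$ be the root system of the torus $E^\times$, on which the absolute Galois group $\Gamma_F$ acts. Here is a brief form of the result. The full statement is Theorem \ref{main}, which is \cite[Theorem 5.5]{Tam}; see Remark \ref{reading} for one point of notation.

\begin{thm}[Tam]\label{intro}
For every admissible pair $(E/F,\xi)$ there are $\zeta$-data $\{\zeta_\lambda\}$ such that
$${}_D\nu_\xi=\prod_{\lambda\in\Gamma_F\backslash\Phi}\zeta_\lambda|_{E^\times},$$
and whose values are given by the t-factors of the components of ${}_A\VV$ and ${}_M\VV$ indexed by $\lambda$.
\end{thm}

Write $E_\lambda$ and $E_{\pm\lambda}$ for the fields of definition of $\lambda$ and $\{\pm\lambda\}$. The proof rests on three observations.
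\begin{enumerate}[(i)]
\item Suppose that $E_\lambda/E_{\pm\lambda}$ is quadratic. The $\lambda$-components of the two modules can differ only if $E_{\pm\lambda}$ fails to split $D$, that is, only if $m[E_\lambda:E]$ is odd.
\item When this quadratic extension is unramified, with automorphism $\tau$, the value $\zeta_\lambda(y)$ is a power of a quadratic symbol of $y/\tau y$. So $\zeta_\lambda$ is visibly a $\zeta$-datum.
\item The signs left over are of the form $(-1)^{m[E_\lambda:E]}$. Their product is found by counting the embeddings of $E$ that move a prime element.
\end{enumerate}

We assume the formula of Bushnell and Henniart and the definitions that enter it, all stated in Section \ref{sec-JL}, together with textbook facts on local fields and central simple algebras \cite{Reiner}. No lemma of \cite{Tam} or of its predecessor \cite{Tam-split} is used. The characteristic of $F$ is arbitrary, and its residual characteristic may be $2$.

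\subsection{Relation with previous results}

The proof in \cite{Tam} determines every graded piece of a hereditary order, first in a division algebra and then in $A$. It uses generators of the tame Galois group, the Hasse invariant, and Zink's formulas for the invariants of the order. It then follows parities along the tower of fields attached to $\xi$, and separates cases by the parities of $e(E/F)$, $f(E/F)$, $m$ and the jumps. The t-factors of the components, and the condition defining $\zeta$-data at the unramified symmetric roots, are imported from the construction of $\chi$-data in \cite{Tam-split}. These steps are replaced here by Proposition \ref{jump}, Lemma \ref{tfac} and Lemma \ref{count}.

The closest later work is by Tokimoto \cite{Tok}, following Oi and Tokimoto \cite{OT} in the split case. For odd residual characteristic, he takes Tam's theorem as an input and compares its factors with the sign characters of DeBacker-Spice \cite[Section 4.3]{DS} and Kaletha \cite{Kal19}. The quadratic symbols in our formula \eqref{zeta} are modelled on those characters. Under additional hypotheses, the correspondence can also be described through character formulas for general reductive groups \cite{FKS}, \cite{CO}.

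The idea behind (i) is due to Kaletha. The class of our quaternion algebra is his toral invariant \cite{Kal15}, and its relation with the jumps of a root space appears in \cite[Section 4.5]{Kal19}. Tokimoto also computes toral invariants for inner forms of $\mathrm{GL}_n$. We prove what we need directly from the reduced trace form. The elementary Lemmas \ref{sym} and \ref{tfac} have counterparts in \cite{Tam-split} and \cite{OT}. Our contribution is to assemble these ideas into a direct proof of the factorization.

\subsection{Notations}

Let $\bar F$ be a separable closure of $F$. A finite extension $K\subset\bar F$ of $F$ has ring of integers $\mathfrak o_K$, maximal ideal $\mathfrak p_K$, residue field $\kk_K$ and Galois group $\Gamma_K=\mathrm{Gal}(\bar F/K)$. We put $U_K^1=1+\mathfrak p_K$ and $q=\#\kk_F$, a power of the prime $p$. The group $\bmu_K$ of roots of unity in $K$ of order prime to $p$ is identified with $\kk_K^\times$.

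For $x$ in a finite cyclic group $H$, the symbol $\leg{x}{H}$ is $1$ if $x$ is a square in $H$ and $-1$ if not. A unit of a local field placed in such a symbol stands for its residue. For a finite field $k$, the symbol $\leg{x}{k^\times}$ is the signature of multiplication by $x$ on $k$, and for every subfield $k_0$ we have
\begin{equation}\label{norm}
\leg{x}{k^\times}=\leg{N_{k/k_0}x}{k_0^\times}.
\end{equation}
If $\#k=Q^2$, then $k^1$ denotes the norm-one subgroup, of order $Q+1$.

\section{Some basic setups}

\subsection{Root system}

Let $E\subset\bar F$ be tamely ramified of degree $n=ef$ over $F$, with ramification index $e$. Fix a prime element $\varpi$ of $E$ such that $\varpi^e\in\bmu_EF^\times$, and let $v$ be the valuation of $\bar F$ with $v(\varpi)=1$. The group $C=\bmu_E\times\langle\varpi\rangle$ generates $E$ over $F$, and
$$\Psi=C/(C\cap F^\times)\cong E^\times/F^\times U_E^1$$
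is finite of order prime to $p$.

A root is a pair $\lambda=(g,h)$ of distinct $F$-embeddings of $E$ in $\bar F$. We write $\lambda(x)=g(x)/h(x)$ and $-\lambda=(h,g)$. The fields $E_\lambda=g(E)h(E)$ and $E_{\pm\lambda}$ are the fixed fields of the stabilizers of $\lambda$ and $\{\pm\lambda\}$ in $\Gamma_F$, and $\kk_\lambda$ is the residue field of $E_\lambda$. On $C$, the root $\lambda$ induces a character $\Psi\to\bmu_{E_\lambda}=\kk_\lambda^\times$. We call $\lambda$ \emph{symmetric} if its orbit $[\lambda]$ contains $-\lambda$, and \emph{asymmetric} otherwise.

Choose a set $\RR$ of representatives of the orbits, each of the form $(1,g)$ with $g\in\Gamma_F$, so that the asymmetric ones come in pairs
$$\lambda=(1,g),\qquad \lambda'=(1,g^{-1})=g^{-1}(-\lambda).$$
Let $\RR_\pm$ consist of the symmetric elements of $\RR$ and one element of each pair. The maps $x\otimes x'\mapsto xx'$ and $x\otimes x'\mapsto x\,g(x')$ give an isomorphism
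\begin{equation}\label{tensor}
E\otimes_FE\cong E\times\prod_{\lambda\in\RR}E_\lambda .
\end{equation}

\begin{lem}\label{order}
For $\lambda\in\RR$, the extension $E_\lambda/E$ is unramified. The subring of \eqref{tensor} generated by $\mathfrak o_E\otimes1$ and the elements $x\otimes x^{-1}$, $x\in C$, is $\mathfrak o_E\times\prod\mathfrak o_{E_\lambda}$.
\end{lem}

\begin{proof}
As $p\nmid\#\Psi$, the group algebra $E[\Psi]$ is a product of unramified extensions of $E$, and $\mathfrak o_E[\Psi]$ is the product of their rings of integers. The $E$-algebra map $E[\Psi]\to E\otimes_FE$ sending the class of $x\in C$ to $x\otimes x^{-1}$ is onto, because $C$ generates $E$. It is therefore the projection onto some of the factors.
\end{proof}

\subsection{Symmetric roots}

Let $\lambda=(1,g)$ be symmetric, and let $\tau$ be the non-trivial automorphism of the quadratic extension $E_\lambda/E_{\pm\lambda}$. It exchanges the embeddings $1$ and $g$, so $\lambda(x)=x/\tau x$ for $x\in E^\times$. We call $\lambda$ \emph{inert} if $E_\lambda/E_{\pm\lambda}$ is unramified, and \emph{exceptional} otherwise.

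\begin{lem}\label{sym}
\begin{enumerate}[(i)]
\item The root $\lambda$ is exceptional if and only if $g$ is the identity on $\bmu_E$ and $g\varpi=-\varpi$. In this case $E_\lambda=E$.
\item If $\lambda$ is inert, then $[E_\lambda:E]$ is even if and only if $g$ is the identity on $\bmu_E$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\lambda$ is exceptional, then $\tau$ is the identity on $\bmu_{E_\lambda}$, so $\lambda(\varpi)=\tau(\lambda(\varpi))=\lambda(\varpi)^{-1}$. Since $g\neq1$ on $E$, we get $g\varpi=-\varpi$. Conversely, such a $g$ is an automorphism of $E$ acting trivially on $\kk_E$, so $E_\lambda=E$ is ramified over $E_{\pm\lambda}$.

If $\lambda$ is inert, then $\tau$ induces the element of order $2$ of the cyclic group $\mathrm{Gal}(\kk_\lambda/\kk_F)$. This element lies in $\mathrm{Gal}(\kk_\lambda/\kk_E)$ if and only if the order $[E_\lambda:E]$ of that subgroup is even.
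\end{proof}

In particular, $\RR$ contains at most one exceptional root. It is the one denoted by $\sigma^{e/2}$ in \cite{Tam}.

\subsection{Hereditary orders and root spaces}\label{sec-order}

Embed $E$ in $A$. Then $A\otimes_F\bar F$ is a matrix algebra with diagonal subalgebra $E\otimes_F\bar F$, and $\Gamma_F$ acts on it through $\bar F$. The diagonal idempotents $\ee_g$ are indexed by the embeddings of $E$, with $(x\otimes1)\ee_g=g(x)\ee_g$. For $u\in A$ and $\lambda=(g,h)$, put $u_\lambda=\ee_gu\ee_h$. Then $\gamma(u_\lambda)=u_{\gamma\lambda}$ for $\gamma\in\Gamma_F$.

Let $A_{[\lambda]}$ be the space of $u\in A$ whose matrix entries vanish outside $[\lambda]$. By Galois descent it is a line over $E_\lambda$, with scalar multiplication defined by $(y\cdot u)_\lambda=yu_\lambda$. The decomposition
$$A=E\oplus\bigoplus_{\lambda\in\RR}A_{[\lambda]}$$
is that of the $(E,E)$-bimodule $A$ along \eqref{tensor}. In particular, $xux^{-1}=\lambda(x)\cdot u$ for $x\in E^\times$ and $u\in A_{[\lambda]}$.

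Let $\mathfrak A$ be a hereditary order in $A$ normalized by $E^\times$, with radical $\mathfrak P$, and write $\varpi\mathfrak A=\mathfrak P^{e_{\mathfrak A}}$. Put $w(u)=i/e_{\mathfrak A}$ for $u\in\mathfrak P^i\smallsetminus\mathfrak P^{i+1}$, and $w(0)=\infty$. For a subspace $X\subseteq A$ and $r\in\mathbb R$, let $X^r$ and $X^{r+}$ be the lattices in $X$ defined by $w\geq r$ and $w>r$.

The lattice $A^r$ is stable under left multiplication by $\mathfrak o_E$ and under conjugation by $C$. By Lemma \ref{order}, it is the direct sum of $E^r$ and the $A^r_{[\lambda]}$, and $A^r_{[\lambda]}$ is an $\mathfrak o_{E_\lambda}$-module. The same holds for $A^{r+}$. Since $\varpi$ is a prime element of $E_\lambda$, it follows that
$$w(y\cdot u)=v(y)+w(u)\qquad(y\in E_\lambda,\ u\in A_{[\lambda]}).$$
Thus the finite values of $w$ on $A_{[\lambda]}$ form a single coset $j_A(\lambda)$ of $\ZZ$ in $\mathbb Q$, and
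\begin{equation}\label{graded}
A^r_{[\lambda]}/A^{r+}_{[\lambda]}\cong
\begin{cases}\kk_\lambda&\text{if }r\in j_A(\lambda),\\0&\text{otherwise,}\end{cases}
\end{equation}
where $\Psi$ acts on $\kk_\lambda$ through $\lambda$.

We also need the standard duality for the reduced trace: $\trd(u\mathfrak P^i)\subseteq\mathfrak p_F$ if and only if $u\in\mathfrak P^{1-i}$. (For $i=0$ it is read off from the block form of $\mathfrak A$, and the general case follows because $\mathfrak P$ is invertible.) In our notation it says that
\begin{equation}\label{dual}
w(u)>r\iff\trd(uA^{-r})\subseteq\mathfrak p_F .
\end{equation}
Under the trace form, $A_{[\lambda]}$ is orthogonal to every summand of $A$ except $A_{[-\lambda]}$.

\section{The essentially tame Jacquet-Langlands correspondence}\label{sec-JL}

This section only recalls definitions and results of Bushnell and Henniart, in the form in which they are collected in \cite[Section 3]{Tam}.

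\subsection{Admissible characters and their modules}

A character $\xi$ of $E^\times$ is \emph{admissible} if, for every field $F\subseteq K\subsetneq E$, it does not factor through $N_{E/K}$, and $\xi|_{U_E^1}$ factors through $N_{E/K}$ only when $E/K$ is unramified. Its Howe factorization \cite{Howe} gives fields and integers
$$E\supseteq E_0\supsetneq\cdots\supsetneq E_{t+1}=F,\qquad 0<a_0<\cdots<a_t,$$
with $E/E_0$ unramified. From now on we choose
\begin{equation}\label{prime}
\varpi\in E_0 .
\end{equation}

The construction of ${}_D\Pi_\xi$ uses an order $\mathfrak A$ as in Section \ref{sec-order}. Let $A_k$ be the centralizer of $E_k$ in $A$. The groups $J^1=1+\mathfrak J$ and $H^1=1+\mathfrak H$ attached to $\xi$ are given by
$$\mathfrak J=A_0^{0+}+\sum_{k=0}^tA_{k+1}^{a_k/2},\qquad
\mathfrak H=A_0^{0+}+\sum_{k=0}^tA_{k+1}^{(a_k/2)+}.$$
As $\mathfrak J^2\subseteq\mathfrak H$, we have ${}_A\VV:=J^1/H^1\cong\mathfrak J/\mathfrak H$. Conjugation makes this an $\mathbb F_p\Psi$-module, and the simple character attached to $\xi$ gives it an invariant non-degenerate alternating form. Taking $A=M$ defines ${}_M\VV$.

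\subsection{Invariants of finite symplectic modules}\label{sec-t}

We recall \cite[Section 3]{BH3}. Let $\Delta$ be a cyclic group of order prime to $p$, with generator $\delta$. A finite $\mathbb F_p\Delta$-module $V$ is \emph{symplectic} if it admits an invariant non-degenerate alternating form. Such a form is unique up to isometry. The \emph{t-factors} of $V$ are a sign $t^0_\Delta(V)$, a character $t^1_\Delta(V):\Delta\to\{\pm1\}$, and the sign
$$t_\Delta(V)=t_\Delta^0(V)\,t_\Delta^1(V)(\delta).$$
They depend only on the module and are multiplicative in direct sums of symplectic modules.

For a character $\chi:\Delta\to\bar{\mathbb F}_p^\times$, let $V_\chi$ be the field $\mathbb F_p[\chi(\Delta)]$ with $\Delta$ acting through $\chi$. Its dual is $V_\chi^*\cong V_{\chi^{-1}}$. The indecomposable symplectic modules and their t-factors are as follows.
\begin{itemize}
\item \emph{Hyperbolic}: $V_\chi\oplus V_\chi^*$, where $\chi^2=1$ or $V_\chi\not\cong V_\chi^*$. Here $t^0_\Delta=1$ and $t^1_\Delta=\leg{\chi(\cdot)}{V_\chi^\times}$.
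\item \emph{Anisotropic}: $V_\chi$, where $\chi^2\ne1$ and $V_\chi\cong V_\chi^*$. Here $\chi(\Delta)\subseteq V_\chi^1$, $t^0_\Delta=-1$ and $t^1_\Delta=\leg{\chi(\cdot)}{V_\chi^1}$.
\end{itemize}

\subsection{Values of rectifiers}

The subscripts $\bmu$ and $\varpi$ on a t-factor refer to the images of $\bmu_E$ and $\langle\varpi\rangle$ in $\Psi$. Put $f_\varpi=[E:F[\varpi]]$ and $m_\varpi=\gcd(m,f_\varpi)$.

\begin{thm}[First and Second Comparison Theorems of \cite{BH}]\label{BH}
With $\varpi$ as in \eqref{prime}, the rectifier is the character of $E^\times/U_E^1$ given by
\begin{align*}
{}_D\nu_\xi|_{\bmu_E}&=t^1_{\bmu}({}_A\VV)\,t^1_{\bmu}({}_M\VV),\\
{}_D\nu_\xi(\varpi)&=(-1)^{n-m+f_\varpi-m_\varpi}\,t_\varpi({}_A\VV)\,t_\varpi({}_M\VV).
\end{align*}
\end{thm}

\section{Finite symplectic modules}

\subsection{Complete decomposition}\label{sec-dec}

The algebra $A_k$ is the sum of $E$ and the $A_{[\lambda]}$ with $\lambda$ trivial on $E_k^\times$. If $\lambda$ is trivial on $E_{k+1}^\times$ but not on $E_k^\times$, put $a_\lambda=a_k$. Decomposing $\mathfrak J$ and $\mathfrak H$ into root spaces gives ${}_A\VV=\bigoplus_{\lambda\in\RR}{}_A\VV_\lambda$, where
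\begin{equation}\label{component}
{}_A\VV_\lambda=\begin{cases}
0&\text{if }\lambda\text{ is trivial on }E_0^\times,\\
A_{[\lambda]}^{a_\lambda/2}/A_{[\lambda]}^{(a_\lambda/2)+}&\text{otherwise.}
\end{cases}
\end{equation}
By \eqref{graded}, each ${}_A\VV_\lambda$ is $0$ or $\kk_\lambda$. These are the isotypic components of ${}_A\VV$ over $\kk_E[\Psi]$, since the $\kk_\lambda$ are distinct factors of that algebra by the proof of Lemma \ref{order}.

By \eqref{dual}, the module $A^r_{[\lambda]}/A^{r+}_{[\lambda]}$ is dual to $A^{-r}_{[-\lambda]}/A^{(-r)+}_{[-\lambda]}$. Since $-a_\lambda/2\equiv a_\lambda/2$ modulo $\ZZ$, it follows that ${}_A\VV_{\lambda'}\cong{}_A\VV_\lambda^*$ for asymmetric $\lambda$. We obtain the \emph{complete symmetric decomposition}
\begin{equation}\label{complete}
{}_A\VV=\bigoplus_{\lambda\in\RR_\pm}{}_A\bV_\lambda,\qquad
{}_A\bV_\lambda=\begin{cases}
{}_A\VV_\lambda\oplus{}_A\VV_{\lambda}^*&\text{if $\lambda$ is asymmetric,}\\
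{}_A\VV_\lambda&\text{if $\lambda$ is symmetric.}\end{cases}
\end{equation}
The same applies to $M$, and we put
$$b_\lambda=\dim_{\kk_\lambda}{}_A\VV_\lambda+\dim_{\kk_\lambda}{}_M\VV_\lambda\in\{0,1,2\}.$$

\subsection{Symmetric components}

The next proposition is the only place where the Brauer class of $A$ is used.

\begin{prop}\label{jump}
Let $\lambda=(1,g)$ be symmetric. Then $j_A(\lambda)=\frac12+\ZZ$ if $\lambda$ is inert and $m[E_\lambda:E]$ is odd, and $j_A(\lambda)=\ZZ$ otherwise.
\end{prop}

\begin{proof}
Take $0\neq u\in A_{[\lambda]}$. The opposite entries $u_\lambda$ and $u_{-\lambda}$ are non-zero, so
$$u_\lambda u_{-\lambda}=c\,\ee_1,\qquad u_{-\lambda}u_\lambda=c\,\ee_g,\qquad\text{where }c=\trd(u_\lambda u_{-\lambda})\in E_{\pm\lambda}^\times .$$
We show that $w(u)=v(c)/2$, and then find the parity of $v(c)$.

Summing over the orbit $[\lambda]$ gives $\trd(u(y\cdot u))=\mathrm{tr}_{E_\lambda/F}(cy)$ for $y\in E_\lambda$. As $E_\lambda/F$ is tame, the trace maps $\mathfrak p_{E_\lambda}^i$ into $\mathfrak p_F$ if and only if $i>0$. So by \eqref{dual}, for every real $r$,
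\begin{align*}
w(u)>r&\iff\mathrm{tr}_{E_\lambda/F}(cy)\in\mathfrak p_F\text{ whenever }v(y)\geq-r-w(u)\\
&\iff v(c)-w(u)>r .
\end{align*}
Hence $w(u)=v(c)/2$.

The elements $\ee=\ee_1+\ee_g$, $s=u_\lambda+u_{-\lambda}$ and $\iota(y)=y\ee_1+\tau(y)\ee_g$, for $y\in E_\lambda$, are fixed by the stabilizer of $\{\pm\lambda\}$. They therefore lie in $B=A\otimes_FE_{\pm\lambda}$. They satisfy
$$s^2=c\,\ee,\qquad s\,\iota(y)=\iota(\tau y)\,s .$$
So the four-dimensional algebra $\ee B\ee$, which has the same Brauer class as $B$, is the quaternion algebra $(E_\lambda/E_{\pm\lambda},c)$. Thus $c$ is a norm from $E_\lambda$ if and only if $E_{\pm\lambda}$ splits $D$. This happens if and only if $d$ divides
$$[E_{\pm\lambda}:F]=\tfrac12\,dm\,[E_\lambda:E],$$
that is, if and only if $m[E_\lambda:E]$ is even.

If $\lambda$ is inert, then $c$ is a norm exactly when $v(c)$ is even. If $\lambda$ is exceptional, then $v(E_{\pm\lambda}^\times)=2\ZZ$, so $v(c)$ is always even.
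\end{proof}

\begin{cor}\label{parity}
For symmetric $\lambda\in\RR$, the integer $b_\lambda$ is odd if and only if $\lambda$ is inert, $\lambda$ is non-trivial on $E_0^\times$, and $m[E_\lambda:E]$ is odd.
\end{cor}

\begin{proof}
Since $n[E_\lambda:E]=[E_\lambda:F]$ is even, the proposition gives $j_M(\lambda)=\ZZ$. The number $a_\lambda/2$, when defined, lies in exactly one of $\ZZ$ and $\frac12+\ZZ$. Now apply \eqref{graded} and \eqref{component}.
\end{proof}

\subsection{t-factors of the components}

\begin{lem}\label{tfac}
Let $\Delta=\langle\delta\rangle$ act on a finite field $k$ of characteristic $p$ through a character $\chi:\Delta\to k^\times$.
\begin{enumerate}[(i)]
\item The module $k\oplus k^*$ is symplectic, with $t^0_\Delta=1$ and $t^1_\Delta=\leg{\chi(\cdot)}{k^\times}$.
\item Suppose that $\#k=Q^2$ and $\chi(\Delta)\subseteq k^1$. Then $k$ is symplectic, and
$$t_\Delta(k)=1\ \text{ if }\chi=1,\qquad t_\Delta(k)=-\leg{\chi(\delta)}{k^1}\ \text{ if }\chi\neq1 .$$
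Moreover, $t^1_\Delta(k)=\leg{\chi(\cdot)}{k^1}$ unless $\chi$ has order exactly $2$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $k$ is a sum of $l=[k:V_\chi]$ copies of $V_\chi$.

(i) By multiplicativity and \eqref{norm}, we may assume that $l=1$. The assertion is then the definition, unless $V_\chi$ is anisotropic. In that case $k\oplus k^*\cong V_\chi\oplus V_\chi$ has trivial t-factors. The symbol is also trivial, by \eqref{norm}, because $\chi$ takes values of norm one.

(ii) If $\chi^2=1$, then $k\cong k_0\oplus k_0^*$, where $\#k_0=Q$, and (i) applies. It gives trivial t-factors when $\chi=1$. When $\chi$ has order $2$, it gives
$$t_\Delta(k)=(-1)^{(Q-1)/2}=-(-1)^{(Q+1)/2}=-\leg{-1}{k^1}.$$
If $\chi^2\ne1$, the involution of $k$ inverts $\chi$, so it is non-trivial on $V_\chi$. Hence $V_\chi$ is anisotropic and $l$ is odd. Writing $\#V_\chi=Q_0^2$, we see that $[k^1:V_\chi^1]=(Q_0^l+1)/(Q_0+1)$ is odd. Therefore $t_\Delta^0(k)=-1$ and $t^1_\Delta(k)=\leg{\chi(\cdot)}{V_\chi^1}=\leg{\chi(\cdot)}{k^1}$.
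\end{proof}

By the lemma, the asymmetric and inert summands in \eqref{complete} are symplectic for every cyclic subgroup of $\Psi$. The exceptional summand, if there is one, then has even dimension over $\mathbb F_p$. As $\Psi$ acts on it by the scalars $\pm1$, it is symplectic too. So each t-factor of ${}_A\VV$ is the product of those of the ${}_A\bV_\lambda$, and likewise for $M$.

The statement of the theorem also involves Tam's extended t-factor. For $\lambda\in\RR_\pm$, this is the character $t^1_{\bmu_\lambda}({}_A\bV_\lambda)$ of $\bmu_{E_\lambda}$ that is trivial if ${}_A\VV_\lambda=0$, and is otherwise given by
\begin{equation}\label{extended}
z\mapsto\leg{z/\tau z}{\kk_\lambda^1}\ \text{ if $\lambda$ is inert},\qquad
z\mapsto\leg{z}{\kk_\lambda^\times}\ \text{ if not}.
\end{equation}
The same definition applies to $M$.

\section{Zeta-data}

\subsection{Zeta-data associated to admissible characters}

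\begin{defn}[{\cite[Section 2.5]{LS}}]
A set of \emph{$\zeta$-data} is a family of characters $\zeta_\lambda:E_\lambda^\times\to\mathbb C^\times$, $\lambda\in\Phi$, such that $\zeta_{-\lambda}=\zeta_\lambda^{-1}$, $\zeta_{\gamma\lambda}=\zeta_\lambda\circ\gamma^{-1}$ for $\gamma\in\Gamma_F$, and $\zeta_\lambda$ is trivial on $E_{\pm\lambda}^\times$ when $\lambda$ is symmetric.
\end{defn}

Any family indexed by $\RR_\pm$ that satisfies the last condition extends uniquely to a set of $\zeta$-data. Indeed, the only compatibility required is $\zeta_\lambda\circ\tau=\zeta_\lambda^{-1}$ for symmetric $\lambda$, and this holds because $y\,\tau(y)\in E_{\pm\lambda}^\times$.

Choose any $\omega_\lambda\in\mathbb C^\times$ for each asymmetric $\lambda\in\RR_\pm$. For $\lambda\in\RR_\pm$ and $y\in E_\lambda^\times$, put
\begin{equation}\label{zeta}
\zeta_\lambda(y)=\begin{cases}
\omega_\lambda^{v(y)}\leg{y\varpi^{-v(y)}}{\kk_\lambda^\times}^{b_\lambda}&\text{if $\lambda$ is asymmetric,}\\[6pt]
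\leg{y/\tau y}{\kk_\lambda^1}^{b_\lambda}&\text{if $\lambda$ is inert,}\\[6pt]
(-1)^{m\,v(y)}&\text{if $\lambda$ is exceptional.}
\end{cases}
\end{equation}
These characters are trivial on $U^1_{E_\lambda}$, and the last two are plainly trivial on $E_{\pm\lambda}^\times$. They therefore define $\zeta$-data. Let $\nu_\lambda$ be the restriction to $E^\times$ of $\zeta_\lambda$ if $\lambda$ is symmetric, and the product of the restrictions of $\zeta_\lambda$ and $\zeta_{\lambda'}$ if $\lambda$ is asymmetric. Finally, put
\begin{equation}\label{eps}
\epsilon_\lambda=\begin{cases}(-1)^{m[E_\lambda:E]}&\text{if $\lambda$ is symmetric and }\lambda(\varpi)\ne1,\\
1&\text{otherwise.}\end{cases}
\end{equation}

\begin{prop}\label{local}
For every $\lambda\in\RR_\pm$,
$$\nu_\lambda|_{\bmu_E}=t^1_{\bmu}({}_A\bV_\lambda)\,t^1_{\bmu}({}_M\bV_\lambda),\qquad
\nu_\lambda(\varpi)=\epsilon_\lambda\,t_\varpi({}_A\bV_\lambda)\,t_\varpi({}_M\bV_\lambda).$$
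\end{prop}

\begin{proof}
Let $\lambda=(1,g)$ be asymmetric. Since $\lambda'=g^{-1}(-\lambda)$, we have $\zeta_{\lambda'}(x)=\zeta_\lambda(gx)^{-1}$. Hence
$$\nu_\lambda(x)=\zeta_\lambda(\lambda(x))=\leg{\lambda(x)}{\kk_\lambda^\times}^{b_\lambda},$$
and both formulas follow from Lemma \ref{tfac}(i).

Let $\lambda$ be inert, so that $\nu_\lambda(x)=\leg{\lambda(x)}{\kk_\lambda^1}^{b_\lambda}$. On $\bmu_E$, the map $\tau$ is the identity or $z\mapsto z^{q^{f/2}}$. So $\lambda|_{\bmu_E}$ has order $1$ or $q^{f/2}+1>2$, and Lemma \ref{tfac}(ii) gives the first formula. It also gives the second when $\lambda(\varpi)=1$. When $\lambda(\varpi)\neq1$, it gives the second with $(-1)^{b_\lambda}$ in place of $\epsilon_\lambda$. But then $\lambda$ is non-trivial on $E_0^\times$ by \eqref{prime}, so $(-1)^{b_\lambda}=\epsilon_\lambda$ by Corollary \ref{parity}.

Let $\lambda$ be exceptional. The two components are isomorphic by Corollary \ref{parity}, so their t-factors cancel. The character $\nu_\lambda$ is unramified, and $\nu_\lambda(\varpi)=(-1)^m=\epsilon_\lambda$ by Lemma \ref{sym}(i).
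\end{proof}

\begin{lem}\label{count}
We have $\prod_{\lambda\in\RR_\pm}\epsilon_\lambda=(-1)^{n-m+f_\varpi-m_\varpi}$.
\end{lem}

\begin{proof}
For $\lambda=(1,g)$, the degree $[E_\lambda:E]$ is the size of the $\Gamma_E$-orbit of the embedding $g$. Counting the embeddings that move $\varpi$ gives
$$\sum_{\lambda\in\RR,\ \lambda(\varpi)\ne1}[E_\lambda:E]=n-f_\varpi .$$
The two members of an asymmetric pair contribute equally to the sum, so $\prod\epsilon_\lambda=(-1)^{m(n-f_\varpi)}$. Now use the congruence $N-\gcd(m,N)\equiv m(N-1)\pmod 2$, valid for all $N\geq1$, with $N=n$ and with $N=f_\varpi$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $(E/F,\xi)$ be an admissible pair, and let $\varpi$ be as in \eqref{prime}.
\begin{enumerate}[(i)]
\item For each choice of the values in (b), there is a unique set of $\zeta$-data with the following properties.
\begin{enumerate}[(a)]
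\item Every $\zeta_\lambda$ is trivial on $U^1_{E_\lambda}$, and for $\lambda\in\RR_\pm$,
$$\zeta_\lambda|_{\bmu_{E_\lambda}}=t^1_{\bmu_\lambda}({}_A\bV_\lambda)\,t^1_{\bmu_\lambda}({}_M\bV_\lambda).$$
\item If $\lambda\in\RR_\pm$ is asymmetric, then $\zeta_\lambda(\varpi)$ and $\zeta_{\lambda'}(\varpi)$ are any two prescribed numbers with product $t_\varpi({}_A\bV_\lambda)\,t_\varpi({}_M\bV_\lambda)$.
\item If $\lambda=(1,g)\in\RR_\pm$ is symmetric, then
$$\zeta_\lambda(\varpi)=\epsilon_\lambda\,t_\varpi({}_A\bV_\lambda)\,t_\varpi({}_M\bV_\lambda).$$
Here $\epsilon_\lambda=(-1)^m$ if $\lambda$ is exceptional or if $g$ moves both $\varpi$ and some element of $\bmu_E$, and $\epsilon_\lambda=1$ otherwise.
\end{enumerate}
\item These $\zeta$-data satisfy
$${}_D\nu_\xi=\prod_{\lambda\in\RR}\zeta_\lambda|_{E^\times}.$$
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{sym}, the sign described in (c) is the sign \eqref{eps}. Take the $\zeta$-data \eqref{zeta}, with $\omega_\lambda$ equal to the prescribed value of $\zeta_\lambda(\varpi)$. They satisfy (a) by \eqref{extended}, and they satisfy (b) and (c) by Proposition \ref{local}. They are unique because $E_\lambda^\times=\langle\varpi\rangle\times\bmu_{E_\lambda}\times U^1_{E_\lambda}$.

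The product in (ii) is $\prod_{\lambda\in\RR_\pm}\nu_\lambda$. Multiply the formulas of Proposition \ref{local} over $\RR_\pm$. By \eqref{complete} and Lemma \ref{count}, the resulting values on $\bmu_E$ and at $\varpi$ are those of Theorem \ref{BH}. Both sides of (ii) are trivial on $U_E^1$, so they are equal.
\end{proof}

This also proves Theorem \ref{intro}.

\begin{rmk}\label{reading}
For asymmetric $\lambda=(1,g)$, our \eqref{extended} is the signature of multiplication by $z$. This is the character used to construct the $\zeta$-data in \cite[Section 5.3]{Tam}. The display in \cite[Section 4.5]{Tam} has $z/gz$ in place of $z$, and it has to be read as in \eqref{extended} for the theorem to hold. The reason is that (b) prescribes $\zeta_\lambda(\lambda(\varpi))$, and this may force $\zeta_\lambda(-1)=-1$.

For example, let $q\equiv3\pmod4$, $m=1$ and $E=K[\varpi]$, with $K/F$ unramified cubic and $\varpi^2\in F$. Take $E_0=E$, $E_1=K$, $(a_0,a_1)=(1,2)$, and let $g$ generate $\mathrm{Gal}(E/F)$. Then $0\notin j_A(\lambda)$, since the residue field of $D$ is commutative. On the other hand $0\in j_M(\lambda)$, since $g^{-1}\in\mathrm{End}_F(E)=M$ is a unit of the order and lies in $M_{[\lambda]}$. So $b_\lambda=1$, and $\lambda(\varpi)=-1$ is not a square in $\kk_\lambda$.
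\end{rmk}

\end{document}
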